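# A short proof that Hopf–Galois objects inherit the twisted Calabi–Yau property

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Yu proved that the Galois objects of a twisted Calabi–Yau Hopf algebra with bijective antipode are twisted Calabi–Yau, and computed their Nakayama automorphisms. We give a short proof of the full theorem from the definitions. It uses the Galois map and a one-line identity, which says that the translation map $H\to A^e$ intertwines two anti-automorphisms. One projective resolution then gives smoothness, the vanishing of Ext, and the Nakayama automorphism.

## 1. Introduction

We work over a field $k$. A *finite resolution* is a bounded resolution by finitely generated projective modules.

For an algebra $A$, let $A^e=A\otimes A^{\mathrm{op}}$. It acts on $A$ on the left by $(a\otimes b)x=axb$. For an automorphism $\mu$ of $A$, the twisted bimodule $A^\mu$ is the space $A$ with the right $A^e$-action
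$$x\cdot(a\otimes b)=b\,x\,\mu(a).$$
The algebra $A$ is *twisted Calabi–Yau of dimension $d$ with Nakayama automorphism $\mu$* if it has a finite resolution over $A^e$ (it is *smooth*) and
$$\operatorname{Ext}^i_{A^e}(A,A^e)=0\quad(i\ne d),\qquad \operatorname{Ext}^d_{A^e}(A,A^e)\cong A^\mu .$$

Cogroupoids and their Sweedler notation are recalled in Section 2.

**Theorem** (Yu [Y, Theorems 0.1 and 2.5]). *Let $\mathcal C$ be a connected cogroupoid with bijective antipodes, and let $X$ be an object. Suppose that $H=\mathcal C(X,X)$ is twisted Calabi–Yau of dimension $d$, with left homological integral $\operatorname{Ext}^d_H(k,H)\cong k_\xi$ for an algebra map $\xi:H\to k$. Then, for every object $Y$, the algebra $A=\mathcal C(X,Y)$ is twisted Calabi–Yau of dimension $d$, with Nakayama automorphism*
$$\mu(a)=\xi(a_1^{XX})\,S_{Y,X}S_{X,Y}(a_2^{XY}).$$

### Previous proofs

Brown and Zhang [BZ] obtained the formula for $A=H$ noetherian. Yu, Van Oystaeyen and Zhang [YVZ] treated cleft objects.

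Yu's proof follows the method of [BZ], which Wang, Yu and Zhang [WYZ] developed further for cogroupoids. It first uses injective resolutions to compare Hochschild cohomology with $\operatorname{Ext}_H$. It needs two explicit trivialisations of $A^e$, as a right and as a left $H$-module. The inverse of the second involves $S^2$, and the right $A^e$-action must be transported through it to find $\mu$.

More generally, Zhu [Z] proved that a faithfully flat $H$-Galois extension of a twisted Calabi–Yau algebra is twisted Calabi–Yau when $H$ is. That proof uses Ştefan's spectral sequence, Hopf modules and tilting complexes, and the Nakayama automorphism is computed separately for crossed products. Le Clainche [LC] also uses Ştefan's spectral sequence to prove smoothness of Galois extensions.

### What is new

The contribution is the proof, which makes two simplifications.

1. **The second trivialisation is eliminated, with all the calculations that depend on it.** We encode $\xi$ in an anti-automorphism $\sigma$ of $H$, and $\mu$ in an anti-automorphism $\kappa$ of $A^e$. The translation map $\gamma:H\to A^e$ satisfies $\gamma\sigma=\kappa\gamma$. It follows formally that induction along $\gamma$ commutes with duality. The same exact functor therefore handles both a resolution and its dual.
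2. **No theorem about Calabi–Yau Hopf algebras is needed.** The vanishing of $\operatorname{Ext}^i_H(k,H)$ for $i\neq d$, which [Y] and [Z] import, follows from the case $Y=X$ of our own formula.

Some ingredients are known. Step 1 below is the standard exact functor from modules to bimodules; see [B2] and [Z, §2.3]. For $\xi=\varepsilon$, the identity in Step 2 is, up to a change of sides, one that Schauenburg found in his study of quantum torsors [S, (3.3)]. The principle that maps of rings with involution preserve self-dual complexes is familiar from algebraic surgery [R]. To my knowledge, this symmetry has not been used to prove the theorem before.

## 2. Cogroupoids

A *cogroupoid* [B1] consists of a set of objects, algebras $\mathcal C(X,Y)$, coassociative algebra maps
$$\Delta^Z:\mathcal C(X,Y)\to\mathcal C(X,Z)\otimes\mathcal C(Z,Y),\qquad a\mapsto a_1^{XZ}\otimes a_2^{ZY},$$
algebra maps $\varepsilon:\mathcal C(X,X)\to k$ that are counits for them, and linear maps $S=S_{X,Y}:\mathcal C(X,Y)\to\mathcal C(Y,X)$. The antipodes $S$ satisfy
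$$h_1^{XY}S(h_2^{YX})=\varepsilon(h)1,\qquad S(h_1^{XY})\,h_2^{YX}=\varepsilon(h)1 \tag{1}$$
for all $X,Y$ and all $h\in\mathcal C(X,X)$. The cogroupoid is *connected* if every $\mathcal C(X,Y)$ is nonzero.

The usual antipode rules hold, with the same proofs as for Hopf algebras. From (1) we get $S(1)=1$, and $\varepsilon S=\varepsilon$ on $\mathcal C(X,X)$. For $a,b\in\mathcal C(X,Y)$ we have
$$S(ab)=S(b)S(a),\qquad \Delta^Z(Sa)=S(a_2^{ZY})\otimes S(a_1^{XZ}). \tag{2}$$
To see this, consider the two expressions
$$S(a_1^{XY}b_1^{XY})\cdot a_2^{YX}b_2^{YX}\cdot S(b_3^{XY})S(a_3^{XY}),$$
$$\Delta^Z(Sa_1^{XY})\cdot\big(a_2^{YZ}\otimes a_3^{ZX}\big)\cdot\big(S(a_5^{ZY})\otimes S(a_4^{XZ})\big).$$
Cancelling the last two of the three factors by (1) gives the left-hand sides of (2). Cancelling the first two gives the right-hand sides.

## 3. Proof of the theorem

Put $E=A^e$. By (2), the *translation map*
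$$\gamma:H\to E,\qquad \gamma(h)=h_1^{XY}\otimes S(h_2^{YX}),$$
is an algebra map. We regard $E$ as an $H$-bimodule through $\gamma$.

### Step 1. Induction is tensoring with $A$

For a left $H$-module $V$, make $V\otimes A$ a left $E$-module by
$$(a\otimes b)(v\otimes x)=a_1^{XX}v\otimes a_2^{XY}xb.$$
We claim that, naturally in $V$,
$$E\otimes_HV\cong V\otimes A. \tag{3}$$

Define the Galois map $\beta:E\to H\otimes A$, and a map $\beta'$ in the other direction, by
$$\beta(a\otimes b)=a_1^{XX}\otimes a_2^{XY}b,\qquad \beta'(h\otimes x)=h_1^{XY}\otimes S(h_2^{YX})x.$$
They are mutually inverse, since by (1)
$$\beta'\beta(a\otimes b)=a_1^{XY}\otimes S(a_2^{YX})a_3^{XY}b=a\otimes b,$$
$$\beta\beta'(h\otimes x)=h_1^{XX}\otimes h_2^{XY}S(h_3^{YX})x=h\otimes x.$$
The map $\beta$ is left $E$-linear because $\beta(r)=r(1\otimes1)$. The map $\beta'$ is right $H$-linear, for multiplication on the factor $H$, because $\beta'(h\otimes x)=(1\otimes x)\gamma(h)$. So $E\cong H\otimes A$ as $(E,H)$-bimodules, and applying $-\otimes_HV$ gives (3).

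In particular, $E\otimes_H-$ is exact and sends the trivial module $k$ to $A$.

### Step 2. The symmetry

On both $H$ and $A$, the map $a\mapsto\xi(a_1^{XX})a_2$ is an algebra automorphism, with inverse $a\mapsto \xi(Sa_1^{XX})a_2$. The antipodes are bijective and reverse products. Hence $\mu$ is an automorphism of $A$, and
$$\sigma(h)=\xi(h_1^{XX})S(h_2^{XX}),\qquad \kappa(a\otimes b)=b\otimes\mu(a)$$
are anti-automorphisms of $H$ and $E$ respectively. By (2),
$$\gamma\sigma(h)=\xi(h_1^{XX})\,S(h_3^{YX})\otimes S^2(h_2^{XY})=\kappa\gamma(h). \tag{4}$$

For a left $H$-module $V$, let $V_\sigma$ be the right module with $v\cdot h=\sigma(h)v$. Define $M_\kappa$ in the same way for a left $E$-module $M$. Since $\varepsilon\sigma=\xi$ and $\kappa(a\otimes b)x=bx\mu(a)$, we have
$$k_\sigma=k_\xi,\qquad A_\kappa=A^\mu. \tag{5}$$

There is also a natural isomorphism of right $E$-modules
$$V_\sigma\otimes_HE\cong(E\otimes_HV)_\kappa,\qquad v\otimes r\mapsto\kappa(r)\otimes v. \tag{6}$$
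Indeed, this formula is an $E$-linear bijection between the tensor products over $k$. By (4), it sends the relation $\sigma(h)v\otimes r-v\otimes\gamma(h)r$ to
$$\kappa(r)\otimes\sigma(h)v-\kappa(r)\gamma(\sigma(h))\otimes v.$$
As $\sigma$ and $\kappa$ are bijective, these are exactly the relations defining $E\otimes_HV$.

### Step 3. Induce a resolution and dualise it

Take a finite resolution of $H$ over $H^e$. The augmented complex is a bounded exact complex of projective right $H$-modules, so it splits as such. Applying $-\otimes_Hk$ therefore gives a finite resolution $P$ of the left $H$-module $k$. By Step 1, $E\otimes_HP$ is a finite resolution of $A$ over $E$. Thus $A$ is smooth.

Since $\sigma$ is bijective, we can write $\operatorname{Hom}_H(P,H)=Q_\sigma$ for a complex $Q$ of left $H$-modules. As complexes of right $E$-modules,
$$\operatorname{Hom}_E(E\otimes_HP,E)\;\cong\;\operatorname{Hom}_H(P,H)\otimes_HE\;\overset{(6)}{\cong}\;(E\otimes_HQ)_\kappa\;\overset{(3)}{\cong}\;(Q\otimes A)_\kappa .$$
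The first isomorphism holds because the terms of $P$ are finitely generated projective. Let $V^i$ be the $i$-th cohomology module of $Q$; it does not depend on $Y$. Taking cohomology gives
$$\operatorname{Ext}^i_E(A,E)\cong(V^i\otimes A)_\kappa,\qquad\text{where }(V^i)_\sigma=\operatorname{Ext}^i_H(k,H). \tag{7}$$

Let $i\ne d$. Formula (7) with $Y=X$ gives $V^i\otimes H\cong\operatorname{Ext}^i_{H^e}(H,H^e)=0$. So $V^i=0$, and $\operatorname{Ext}^i_E(A,E)=0$ for every $Y$.

For $i=d$, the hypothesis and (5) give $(V^d)_\sigma\cong k_\xi=k_\sigma$. So $V^d\cong k$, and
$$\operatorname{Ext}^d_E(A,E)\cong A_\kappa=A^\mu. \qquad\blacksquare$$

## 4. Two complements

Neither complement is used above. They recover two known facts about the hypotheses from the same formulas.

**The character $\xi$ always exists.** Let $H$ be twisted Calabi–Yau of dimension $d$ with bijective antipode. The derivation of (7) works with any character in place of $\xi$, so use $\varepsilon$ and take $Y=X$. The right $H$-action on $(V^d\otimes H)_\kappa$ is then $(v\otimes x)\cdot a=v\otimes xS^2(a)$. This module is free of rank $\dim V^d$. On the other hand, $\operatorname{Ext}^d_{H^e}(H,H^e)$ is free of rank one as a right $H$-module. Applying $-\otimes_Hk$ shows that $\operatorname{Ext}^d_H(k,H)$ is one-dimensional.

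**Only the antipode of $H$ need be assumed bijective.** The proof used bijectivity only for the antipode of $H$ and for $\theta=S_{Y,X}S_{X,Y}:A\to A$. The first implies the second (compare [S, Theorem 3.2]).

Indeed, $\beta$ is an isomorphism of right $A$-modules for multiplication on the last factor. Extending scalars along $\theta$ gives a bijection
$$\beta_\theta:A\otimes A\to H\otimes A,\qquad a\otimes b\mapsto a_1^{XX}\otimes\theta(a_2^{XY})b.$$
By (2), $\beta\circ(\theta\otimes\mathrm{id})=(S^2\otimes\mathrm{id})\circ\beta_\theta$. Hence $\theta\otimes\mathrm{id}_A$ is bijective, and so is $\theta$.

Every left $H$-Galois object is of the form $\mathcal C(X,Y)$ for a connected cogroupoid with $\mathcal C(X,X)=H$ [B1, Theorem 2.11]. The theorem therefore applies to every left Galois object of a twisted Calabi–Yau Hopf algebra with bijective antipode.

## 5. Comparison with the original proof

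| Task | In [Y] | Here |
|---|---|---|
| Describe $A^e$ over $H$ | Two trivialisations (Lemma 2.1(ii)) and a transported $A^e$-action | The Galois map alone |
| Prove smoothness | Resolve $A^{S^2}$, then untwist (Lemmas 2.3, 2.4) | $E\otimes_HP$ resolves $A$ itself |
| Compute Hochschild cohomology | Preservation of injectives and comparison of invariants (Lemmas 2.1(iii), 2.2) | Dualise that same resolution |
| Prove vanishing for $i\ne d$ | Lemma 1.7, quoted from [YVZ] | Set $Y=X$ in (7) |
| Identify $\mu$ | A further pair of maps, to be checked well defined, linear and inverse by Sweedler calculations (Lemma 2.3) | The identity (4) |

Merely replacing injective resolutions by projective ones in [Y] would still require the second trivialisation and the computation of $k_\xi\otimes_HA^e$. Step 2 removes both. The only fact from homological algebra that remains, beyond the definitions and the splitting of a bounded exact complex of projectives, is that duals of finitely generated projective modules commute with extension of scalars.
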